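\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm d}
\newcommand{\m}{\mathfrak m}
\newcommand{\D}{\mathsf D}
\newcommand{\Diss}{\mathcal D}
\newcommand{\E}{\mathscr E}

\title{The Taylor--Culick law for viscous sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The edge of a punctured liquid sheet is expected to approach the Taylor--Culick
speed, whatever the viscosity. We prove this law for the leading-order thin
sheet equations, in which inertia and viscous stress balance a capillary force
acting at the edge. We treat the straight edge and the circular hole, and allow
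any Lipschitz initial thickness between two positive bounds. The solution exists
for all times, the displaced liquid collects in a rim of bounded width, and this
rim moves asymptotically like a sticky particle. If the sheet has a mean
thickness, the edge speed converges to the Taylor--Culick value and half of the
released surface energy is dissipated. A circular edge then runs ahead of the
classical prediction by $(\frac16+o(1))\log^2t$ viscous lengths.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A thin sheet of viscous liquid that has been punctured is pulled open by surface
tension. We study this motion for a straight edge ($n=0$) and for a circular
hole ($n=1$). The liquid occupies the region $r>R(t)$, where its thickness $h$
and velocity $u$ satisfy
\begin{equation}\label{E:SHEET}
 \begin{aligned}
  \partial_t(r^nh)+\partial_r(r^nhu)&=0,\\
  h(\partial_tu+u\,\partial_ru)
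   &=\partial_rS+\frac{nh}{2r}\Big(\partial_ru-\frac ur\Big),
  \qquad S:=h\Big(\partial_ru+\frac{nu}{2r}\Big).
 \end{aligned}
\end{equation}
At the edge the viscous stress $S$ balances the tension of the two faces, and
the liquid starts from rest:
\begin{equation}\label{E:EDGE}
 S=-1\ \text{ and }\ \dot R=u\ \text{ at }r=R(t),\qquad
 (R,h,u)|_{t=0}=(R_0,h_0,0).
\end{equation}
Throughout the paper $R_0>0$ and
\begin{equation}\label{E:DATA}
 \text{$h_0$ is Lipschitz continuous},\qquad 0<h_-\le h_0\le h_+.
\end{equation}
In particular, $h_0$ need not be close to a constant or have a limit at
infinity.

For a liquid with density $\rho$, viscosity $\mu$ and surface tension $\gamma$,
and for a reference thickness $\bar h$, the units of speed and length are
\[
 V=\sqrt{2\gamma/(\rho\bar h)},\qquad \ell=4\mu/(\rho V).
\]
System \eqref{E:SHEET} is the usual model for extensional flow of a sheet
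\cite{ED,BG,SB}, with the capillary pressure of the curved faces omitted. This
is the leading order when $\bar h\ll\ell$, that is, at large Ohnesorge number.
The edge condition is obtained by matching to a small tip region; see
\cite{ML,ABDS,RBS}.

\subsection{The sticky rim}

The classical theory does not solve a field equation. It postulates that the
liquid swept up by the edge sticks together in a rim of negligible width, and
that the sheet ahead of the rim is at rest. If $R_*(t)$ is the position of the
rim, Newton's law reads
\begin{equation}\label{E:RIM}
 \frac{\d}{\d t}\big(M(R_*)\dot R_*\big)=R_*^n,\qquad
 M(r):=\int_{R_0}^r\xi^nh_0(\xi)\,\d\xi .
\end{equation}
For $h_0\equiv1$ this gives $\dot R_*=1$, so the edge moves with speed $V$,
independently of the viscosity. This is the law of Taylor \cite{Ta} and Culick
\cite{Cu}, confirmed experimentally in \cite{MM}. Keller \cite{Ke} applied the
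same balance to sheets of variable thickness. The older argument of Dupr\'e,
which assumes conservation of energy, gives $\sqrt2\,V$ instead.

The difficulty lies in the postulate. The momentum balance says nothing about
where the momentum is located, and viscosity transmits it to the whole sheet.
Indeed, holes in very viscous films first grow exponentially and show no rim
\cite{DMB}. Simulations of the thin sheet equations with capillary pressure
indicate that the speed $V$ is nevertheless reached \cite{BG,SB}. The work
closest to ours is \cite{ABDS}. There the straight edge of a flat sheet is
reduced to a free boundary problem for the heat equation, and the limit
$\dot R\to1$ is found by formal asymptotics and numerically. Rigorous results on
decay and non-rupture are available for sheets without a retracting edge
\cite{FKT}. We know of no proof of the Taylor--Culick law for a viscous sheet in
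either geometry.

\subsection{Motion of the edge}

We show that \eqref{E:SHEET}--\eqref{E:EDGE} has a unique global solution
(Theorem~\ref{T:GLOBAL}), and that the postulate holds up to an exponentially
decaying tail (Theorem~\ref{T:RIM}). Our main result, Theorem~\ref{T:MAIN}, then
justifies \eqref{E:RIM} for every thickness \eqref{E:DATA}:
\[
 \dot R(t)-\dot R_*(t)\longrightarrow0,\qquad
 R(t)-R_*(t)=
 \begin{cases}O(1)&\text{if $n=0$},\\ O(\log^2t)&\text{if $n=1$}.\end{cases}
\]
Suppose in addition that the sheet has a mean thickness, which we take as
$\bar h$:
\begin{equation}\label{E:MEAN}
 \lim_{r\to\infty}\frac1r\int_{R_0}^rh_0(\xi)\,\d\xi=1 .
\end{equation}
Then $\dot R(t)\to1$, which is the Taylor--Culick law, and asymptotically half
of the released surface energy is dissipated. For the circular hole the error
term is sharp:
\[
 R(t)=R_*(t)+\big(\tfrac16+o(1)\big)\log^2t .
\]
Thus viscosity eventually puts the edge \emph{ahead} of the classical position.
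The cause is the hoop stress in the compressed layer in front of the rim, whose
width is of order $\log t$.

These are statements about the model \eqref{E:SHEET}--\eqref{E:EDGE}. Its rim
steepens linearly in time, so in a real sheet the omitted capillary pressure
becomes important at times of order $\ell/\bar h$ and rounds the rim. We do not
treat that later stage, nor perturbations that break the symmetry.

\subsection{Lagrangian description and a first-order equation}

Let $X(t,\xi)$ be the position of the particle that starts at $\xi$, and let $m$
be the mass coordinate. The stress is a time derivative along particle paths:
\[
 X^{n/2}S=-\dot G,\qquad G:=X^{n/2}h-\xi^{n/2}h_0 .
\]
The momentum equation can therefore be integrated once in time. The result is
the first-order equation
\begin{equation}\label{E:FIRST}
 X^{-n/2}\dot X+\partial_mG
 =-n\int_0^t\Big(\frac{\dot X^2}{2X^{3/2}}+\frac{3\dot X}{4X^{5/2}}\Big)\,\d s .
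\end{equation}
Integrations of this kind are classical for viscous gases \cite{KS}, and for
$n=0$ equation \eqref{E:FIRST} expresses the conservation of the effective
velocity of \cite{BD}. Their inviscid counterpart is the first-order
differential inclusion for sticky particles of \cite{NS,BGSW}.

For $n=1$ the memory term in \eqref{E:FIRST} is not small, but it has a sign. We
use this sign to show that the primitive of the displacement is a subsolution of
a one-dimensional heat equation. This holds in both geometries and for every
$h_0$, provided that the primitive is taken with respect to length rather than
mass. Diffusion is too slow to escape from an edge that moves at a positive
speed, and so a rim forms.

\subsection{Plan of the paper}

Section~\ref{S:PRE} contains notation and the properties of \eqref{E:RIM}.
Global Lagrangian solutions are constructed in Section~\ref{S:LAG}.
Section~\ref{S:RIM} establishes the heat inequality and the concentration of the
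displaced liquid. The asymptotics of the edge are proved in Section~\ref{S:TC},
which ends with examples.

\section{Preliminaries}\label{S:PRE}

\subsection{Notation}

Let $\Omega:=(R_0,\infty)$ and $\d\m:=\xi^nh_0\,\d\xi$. The spaces $L^2$ and
$H^k$ are taken on $\Omega$ with the weight $\xi^n$; we write $L^2(\d\xi)$ and
$H^k(\d\xi)$ for the unweighted ones. We set
\[
 \E_T:=H^1(0,T;L^2)\cap L^2(0,T;H^2)\subset C([0,T];H^1),
\]
and include the supremum of the $H^1$ norm in the norm of $\E_T$.

In Sections~\ref{S:RIM} and \ref{S:TC}, the positive constants
$c,C,\lambda,t_0$ and those implied by $O(\cdot)$ and $\asymp$ depend only on
$R_0$ and $h_\pm$. The threshold $t_0\ge2$ will be increased finitely many
times.

\subsection{The sticky rim}

With $M$ as in \eqref{E:RIM}, define
\[
 I(r):=\int_{R_0}^rM\,\d\xi,\qquad
 Q(r):=\Big(2\int_{R_0}^r\xi^nM\,\d\xi\Big)^{1/2},\qquad
 T_*(r):=\int_{R_0}^r\frac MQ\,\d\xi .
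\]
Since $\xi^n=M'/h_0$, we have $h_-\le M^2/Q^2\le h_+$. For $r\ge2R_0$ we have
$M\asymp Q\asymp r^{n+1}$ and $I\asymp r^{n+2}$.

Let $R_*$ be the inverse function of $T_*$. Then $M(R_*)\dot R_*=Q(R_*)$, and
differentiation shows that $R_*$ solves \eqref{E:RIM}. It follows that
$\dot R_*\asymp1$ and, for $t\ge1$, that $\ddot R_*=O(1/t)$. The kinetic energy
$K_*:=\frac12Q(R_*)\dot R_*$ satisfies
\begin{equation}\label{E:VIRSTAR}
 \int_0^t\big(2K_*+R_*^{n+1}\big)\,\d s=R_*Q(R_*),\qquad
 \dot K_*=O(t^n)\ \text{ for $t\ge1$}.
\end{equation}
If $n=0$, then $Q(R_*)=t$ and $I(R_*)=t^2/2$. Under \eqref{E:MEAN} we have
$M\sim Q\sim r^{n+1}/(n+1)$, and hence $\dot R_*\to1$.

\subsection{A local bound for parabolic equations}

We need the following case of the local boundedness theorem
\cite[Theorem~2]{AS}. The boundary point becomes an interior point after even
reflection of $v$.

\begin{lemma}\label{L:LOCAL}
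Let $v$ be continuous on $[0,1]\times[0,y_0]$, with $\partial_yv$ square
integrable. Suppose that $v$ is a weak solution of
\[
 \partial_tv=\partial_yF+b_2\,\partial_yv+b_3v+f_0,\qquad
 F:=a\,\partial_yv+b_1v+f_1,\qquad F|_{y=0}=0,
\]
with measurable coefficients such that $\kappa^{-1}\le a\le\kappa$ and
$|b_i|\le\kappa$. Then
\[
 |v(1,0)|\le C(\kappa,y_0)\big(\|v\|_{L^2((0,1)\times(0,y_0))}
  +\|f_0\|_\infty+\|f_1\|_\infty\big).
\]
\end{lemma}

\section{Lagrangian solutions}\label{S:LAG}

\subsection{Definition and local existence}

A dot denotes the time derivative at fixed $\xi$. Given $X(t,\xi)$, we put
\[
 u:=\dot X,\qquad J:=\partial_\xi X,\qquad h:=\frac{\xi^nh_0}{X^nJ},\qquad
 R(t):=X(t,R_0).
\]
We write $\partial_r:=J^{-1}\partial_\xi$ and
$\partial_m:=(\xi^nh_0)^{-1}\partial_\xi$, so that $\partial_r=X^nh\,\partial_m$.
We also set
\[
 \D\varphi:=\partial_r\varphi+\frac{n\varphi}{2X},\qquad
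 \Sigma:=X^{n/2}h\,\D u .
\]
The continuity equation now holds identically. The momentum equation and the
edge condition become
\begin{equation}\label{E:LAG}
 \dot u=X^{n/2}\partial_m\Sigma-\frac{3n}{4X^2}\,u,\qquad
 \Sigma(t,R_0)=-R^{n/2}.
\end{equation}

\begin{definition}[Lagrangian solutions]
Let $\bar X-\xi\in H^2$ and $\bar u\in H^1$. A Lagrangian solution on $[0,T]$
with data $(\bar X,\bar u)$ is a map $X=\bar X+\int_0^tu\,\d s$, with $u\in\E_T$
and $u(0)=\bar u$, such that $X$ and $J$ have positive lower bounds and
\eqref{E:LAG} holds.
\end{definition}

The data $(\xi,0)$ correspond to \eqref{E:EDGE}. The change of variables
$r=X(t,\xi)$ turns a Lagrangian solution into a strong solution of
\eqref{E:SHEET}, and we use the same letters in both coordinate systems.

\begin{proposition}[Local existence]\label{P:LOCAL}
If $\inf\bar X>0$ and $\inf\partial_\xi\bar X>0$, there is a unique Lagrangian
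solution on some interval $[0,T]$. Apart from $h_0$ and $R_0$, the time $T$
depends only on these infima and on bounds for $\|\bar X-\xi\|_{H^2}$ and
$\|\bar u\|_{H^1}$.
\end{proposition}

\begin{proof}
We use the unknown $v:=X^{n/2}u$, which belongs to the unweighted version of
$\E_T$. It determines $X$ through $\partial_tX^{1+n/2}=(1+\frac n2)v$. Problem
\eqref{E:LAG} reads
\[
 \dot v=\frac1{Jh}\partial_\xi\Big(\frac hJ\partial_\xi v\Big)
  -\frac{3nv}{4X^2}+\frac{nv^2}{2X^{3/2}},\qquad
 \partial_\xi v|_{R_0}=-\frac{JX^{n/2}}h\Big|_{R_0}=:g[v].
\]
Write the first equation as $\dot v-\bar J^{-2}\partial_\xi^2v=f[v]$, where
$\bar J:=\partial_\xi\bar X$.

For prescribed $f$ and $g$, and for $T\le1$, this linear problem has a unique
solution, and
\[
 \|v\|\le C\big(\|v(0)\|_{H^1(\d\xi)}+\|f\|_{L^2(\d t\,\d\xi)}
  +|g(0)|+\|\dot g\|_{L^2(0,T)}\big).
\]
To see this, subtract $g(t)\chi(\xi)$, where $\chi$ is smooth with bounded
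support and $\chi'(R_0)=1$. Then use that the Neumann operator
$-\bar J^{-2}\partial_\xi^2$ is self-adjoint and nonnegative in
$L^2(\bar J^2\d\xi)$.

Consider now the functions $v$ in a fixed ball with the prescribed initial
value. The map $v\mapsto X-\bar X\in C([0,T];H^2)$ has size and Lipschitz
constant $O(T^{1/2})$. Interpolation gives
$\|\partial_\xi v\|_{L^2(0,T;L^\infty)}\le CT^{1/4}\|v\|$. The term $f[v]$
consists of $(J^{-2}-\bar J^{-2})\partial_\xi^2v$, of $\partial_\xi v$ times a
coefficient bounded in $L^2(\d\xi)+L^\infty$, and of terms of order zero.
Moreover $\dot g[v]$ involves only the boundary values of $v$ and
$\partial_\xi v$, with bounded coefficients. Hence $f[v]$ and $\dot g[v]$ have
size and Lipschitz constant $O(T^{1/4})$, and the contraction principle applies.
\end{proof}

\subsection{Basic properties}

From now on the data are $(\xi,0)$. Integrating \eqref{E:LAG} by parts gives
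\begin{equation}\label{E:WEAK}
 \int_\Omega\Big(\dot u\,\varphi+\D u\,\D\varphi+\frac{3n}{4X^2}u\varphi\Big)\d\m
 =R^n\varphi(R_0)\qquad\text{for all $\varphi\in H^1$}.
\end{equation}
The kinetic energy and the dissipation are
\[
 K:=\frac12\int_\Omega u^2\,\d\m,\qquad
 \Diss:=\int_\Omega\Big((\D u)^2+\frac{3n}{4X^2}u^2\Big)\d\m .
\]

\begin{theorem}\label{T:BASIC}
A Lagrangian solution has the following properties.
\begin{itemize}
\item \emph{Energy balance:}
\begin{equation}\label{E:ENERGY}
 K(t)+\int_0^t\Diss\,\d s=\frac{R^{n+1}-R_0^{n+1}}{n+1}.
\end{equation}
\item \emph{Monotonicity:} We have $u\ge0$. The function
$G=X^{n/2}h-\xi^{n/2}h_0$ is nonincreasing in $\xi$, tends to zero as
$\xi\to\infty$, and satisfies
\begin{equation}\label{E:G}
 X^{-n/2}u\le-\partial_mG,\qquad 0\le G\le tR^{n/2}.
\end{equation}
\item \emph{Compression:}
\begin{equation}\label{E:J}
 \frac1J=\Big(\frac X\xi\Big)^{n/2}+\frac{X^{n/2}G}{\xi^nh_0}\ge1,\qquad
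 X^{-n/2}G\le h\le h_++X^{-n/2}G\le h_++t .
\end{equation}
In particular, $X-\xi$ and $X/\xi$ are nonincreasing in $\xi$.
\item \emph{Growth:} $R(t)\le C(1+t)$, where $C$ depends only on $R_0$ and
$h_\pm$.
\end{itemize}
\end{theorem}

\begin{proof}
The choice $\varphi=u$ in \eqref{E:WEAK} gives \eqref{E:ENERGY}. The choice
$\varphi=\min(u,0)$ shows that $\int\min(u,0)^2\,\d\m$ is nonincreasing, so
$u\ge0$.

Since $\dot h=-h(\partial_ru+nu/X)$, we have $\dot G=-\Sigma$. Now
$\Sigma\in L^2(0,T;H^1(\d\xi))$, so $G$ tends to zero at infinity, uniformly in
$t\le T$. The edge condition gives $G(t,R_0)=\int_0^tR^{n/2}\,\d s$. Multiplying
\eqref{E:LAG} by $X^{-n/2}$ and integrating by parts in time, we obtain
\eqref{E:FIRST}. Its right-hand side is nonpositive, which proves \eqref{E:G}.
The relations \eqref{E:J} follow from the definitions of $h$ and $G$, because
$X\ge\max(\xi,R)$.

Finally, \eqref{E:G} gives $\int X^{-n/2}u\,\d\m\le tR^{n/2}$. Integrating in
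time, we find
\[
 R^{-n/2}I(R)\le\int_\Omega\int_\xi^{X}r^{-n/2}\,\d r\,\d\m
 \le\tfrac12t^2R^{n/2}.
\]
This bounds $R$, since $I(R)\asymp R^{n+2}$ for $R\ge2R_0$.
\end{proof}

\subsection{Global existence}

\begin{theorem}[Global existence]\label{T:GLOBAL}
Under \eqref{E:DATA} there is a unique Lagrangian solution with data $(\xi,0)$
on $[0,\infty)$.
\end{theorem}

\begin{proof}
Suppose that the maximal time $T$ is finite, and let $C_T$ denote constants that
are uniform on $[0,T)$. By Theorem~\ref{T:BASIC}, the functions $h$, $J$ and
$X/\xi$ have positive upper and lower bounds, and
$K+\int_0^T\Diss\,\d s\le C_T$.

We multiply \eqref{E:LAG} by $\dot u$ and use the identity
$\partial_t\D u=\D\dot u-(\partial_ru)^2-nu^2/(2X^2)$. The integration by parts
is justified by mollifying $u$ in time. We get
\begin{multline*}
 \int\dot u^2\,\d\m+\frac{\d}{\d t}\Big(\frac\Diss2-R^n\dot R\Big)\\
 =-n\dot R^2-\int\Big[\D u\Big((\partial_ru)^2+\frac{nu^2}{2X^2}\Big)
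   +\frac{3nu^3}{4X^3}\Big]\d\m
 \le C_T\|\Sigma\|_\infty\Diss .
\end{multline*}
By \eqref{E:LAG} and the Sobolev inequality,
\[
 \|\Sigma\|_\infty\le C\|\Sigma\|_{H^1(\d\xi)}
 \le C_T\big(\|\dot u\|_{L^2}+\Diss^{1/2}\big),\qquad
 \dot R^2\le C_T\Diss^{1/2}.
\]
Hence, for a suitable constant, $F:=\Diss/2-R^n\dot R+C_T$ satisfies
$F\ge\Diss/4$ and
\[
 \dot F+\tfrac12\int\dot u^2\,\d\m\le C_T(1+\Diss)F .
\]
Gronwall's lemma bounds $u$ in $L^\infty(0,T;H^1)$ and $\dot u$ in
$L^2(0,T;L^2)$. Then $X-\xi$ is bounded in $H^1$, and $G=-\int_0^t\Sigma\,\d s$
is bounded in $H^1(\d\xi)$. By \eqref{E:J}, $X-\xi$ is bounded in $H^2$.
Proposition~\ref{P:LOCAL} now extends the solution beyond $T$, a contradiction.
\end{proof}

\section{Formation of the rim}\label{S:RIM}

\subsection{A heat inequality for the displacement}

For $r\ge R(t)$ let $\Xi(t,r)$ be the label of the particle at $r$, and let
$\delta:=r-\Xi$ be its displacement. By Theorem~\ref{T:BASIC}, $\delta$ is
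nonnegative and nonincreasing in $r$, with $\delta(t,R)=R-R_0$. Define
\[
 W(t,r):=\int_r^\infty\delta(t,r')\,\d r'
 =\int_\Omega\big[(X-r)_+-(\xi-r)_+\big]\,\d\xi .
\]

\begin{lemma}[Heat inequality]\label{L:HEAT}
The function $W$ is finite, of class $C^1$ in $t$ and $C^2$ in $r$. With
$\Lambda:=h_+/h_-$ it satisfies
\begin{equation}\label{E:HEAT}
 0\le\partial_tW\le\frac{r^{n/2}G}{\Xi^nh_-}\le\Lambda\,\partial_r^2W
 \qquad\text{for $r>R(t)$}.
\end{equation}
\end{lemma}

\begin{proof}
The function $X^{n/2}/\xi^n$ is nonincreasing in $\xi$. Therefore \eqref{E:G}
gives
\[
 \int_\Xi^\infty u\,\d\xi
 \le\int_\Xi^\infty\frac{X^{n/2}}{\xi^nh_0}\,(-\partial_\xi G)\,\d\xi
 \le\frac{r^{n/2}G}{\Xi^nh_-}.
\]
This bound also makes the tails of the integral small, locally uniformly in $t$.
The left-hand side is thus continuous, and it equals $\partial_tW$. On the other
hand, $\partial_r^2W=1/J-1\ge r^{n/2}G/(\Xi^nh_+)$ by \eqref{E:J}.
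\end{proof}

Since $\delta$ and $G$ are nonincreasing, \eqref{E:HEAT} also shows that
\begin{equation}\label{E:DERIV}
 \delta(t,r)\le W(t,r-1),\qquad r^{-n/2}G(t,r)\le h_+\,\delta(t,r-1)
 \qquad\text{for $r\ge R+1$}.
\end{equation}

\begin{lemma}[Comparison]\label{L:COMP}
Let $k>0$, and let $A,\sigma\in C^1([t_1,t_2])$ satisfy
\[
 \dot A\ge0,\qquad kA\ge R,\qquad \dot\sigma\ge\Lambda k,\qquad \sigma\ge R .
\]
If $W\le\overline W:=Ae^{-k(r-\sigma)}$ at time $t_1$, then $W\le\overline W$ on
$[t_1,t_2]$.
\end{lemma}

\begin{proof}
We have $\partial_t\overline W\ge\Lambda\partial_r^2\overline W$. Fix
$\varepsilon>0$ and put $Z:=W-\overline W-\varepsilon(1+t)$. As $W$ is
nondecreasing in $t$, it tends to zero as $r\to\infty$, uniformly for
$t\le t_2$. So if $Z$ is not always negative, there is a first time at which it
attains the maximum value zero. At the edge we have
$\partial_rZ\ge kA-(R-R_0)>0$, so the maximum point is interior. There
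$\partial_tZ\ge0\ge\partial_r^2Z$, which contradicts
$\partial_tZ-\Lambda\partial_r^2Z\le-\varepsilon$.
\end{proof}

Apply the lemma on $[0,t]$ with $A=R(t)/k$ and $\sigma(s)=R(t)+\Lambda ks$. This
gives
\begin{equation}\label{E:ROUGH}
 W(t,r)\le k^{-1}R\,e^{\Lambda k^2t-k(r-R)}\qquad\text{for all $k>0$}.
\end{equation}
By \eqref{E:DERIV} and \eqref{E:J}, the functions $X-\xi$, $G$ and $1/J-1$
therefore decay exponentially as $\xi\to\infty$, locally uniformly in $t$.

\subsection{Balance laws}

We define
\[
 P:=\int_\Omega u\,\d\m,\qquad L:=-\log J\ge0,\qquad
 B:=\int_\Omega\Big(\frac1\xi-\frac1X\Big)\d\m .
\]

\begin{lemma}[Momentum and virial identities]
For all $t\ge0$,
\begin{align}
 P&=\int_0^tR^n\,\d s+n\Big[\frac12\int_\Omega\frac LX\,\d\m
   +\frac12\int_0^t\!\!\int_\Omega\frac{Lu}{X^2}\,\d\m\,\d s-B\Big],
   \label{E:MOM}\\
 \int_\Omega Xu\,\d\m&=\int_0^t\big(2K+R^{n+1}\big)\,\d s
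   +\Big(1+\frac n2\Big)\int_\Omega\Big(L-n\log\frac X\xi\Big)\d\m .
   \label{E:VIR}
\end{align}
\end{lemma}

\begin{proof}
Multiply \eqref{E:LAG} by $\varphi=1$ or $\varphi=X$, and integrate over
$(0,t)\times(R_0,\xi_1)$. The viscous integrand in \eqref{E:WEAK} equals
\[
 n\Big(\frac{\partial_ru}{2X}+\frac u{X^2}\Big)
 \qquad\text{or}\qquad
 \Big(1+\frac n2\Big)\Big(\partial_ru+\frac{nu}X\Big),
\]
respectively. Since $\partial_ru=-\dot L$, integration in time produces the
terms displayed in the lemma. The boundary term at $\xi_1$ has the form
\[
 \int_0^tX^j\Sigma\,\d s=-X^jG+j\int_0^tX^{j-1}uG\,\d s,
\]
and it vanishes as $\xi_1\to\infty$ by the decay of $G$.
\end{proof}

The mass that has crossed the position $r$ is
$N(t,r):=\m\{\xi:\xi<r<X(t,\xi)\}$. It satisfies
\begin{equation}\label{E:N}
 N=M\ \text{ for $R_0\le r\le R$},\qquad
 N\le\min(M,h_+r^n\delta)\ \text{ for $r\ge R$}.
\end{equation}
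Moreover $\int(\psi(X)-\psi(\xi))\,\d\m=\int\psi'N\,\d r$ for every monotone
$\psi\in C^1$.

Let $Y(t)$ be the position of the sticky rim with the same total displacement:
\begin{equation}\label{E:Y}
 I(Y)=\int_\Omega(X-\xi)\,\d\m=\int_{R_0}^\infty N\,\d r .
\end{equation}
Then $Y\ge R$ and $\frac{\d}{\d t}I(Y)=P$. If $n=0$, then $P=t$, and hence
$Y=R_*$.

\begin{lemma}[Linear growth]\label{L:LINEAR}
For $t\ge t_0$ we have $Y\asymp t$ and $\dot Y\ge c$.
\end{lemma}

\begin{proof}
Only $n=1$ needs a proof. By \eqref{E:N} and \eqref{E:ROUGH} with $k=t^{-1/2}$,
\[
 I(Y)-I(R)\le h_+\Big(R\,W(t,R)+\int_R^\infty W\,\d r\Big)
 \le CR\sqrt t\,(R+\sqrt t).
\]
Thus $Y\le C(R+\sqrt t)\le C(1+t)$. Splitting $B=\int Nr^{-2}\,\d r$ at $r=Y$,
we find $B\le CY$. Since $L\ge0$, identity \eqref{E:MOM} gives
\begin{equation}\label{E:PLOW}
 P(t)\ge\int_0^tR\,\d s-CY(t).
\end{equation}
Integrating over $(0,2t)$, we obtain $Y(2t)^3+t\,Y(2t)\ge ct^2R(t)$. For large
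$t$ this excludes $Y(2t)^2\le t$, and so $Y(2t)^3\ge ct^2R(t)$. In particular
$Y\ge ct^{2/3}$, and the bound $Y\le C(R+\sqrt t)$ improves to $Y\le CR$.

The ratio $y(t):=R(t)/t$ therefore satisfies $y(2t)^3\ge c_1y(t)$ for all $t$
beyond some $t_1$. By induction over dyadic intervals,
$y(t)\ge\min\{R_0/(2t_1),\sqrt{c_1}\}$ for $t\ge t_1$. So $Y\ge R\ge ct$. Now
\eqref{E:PLOW} gives $M(Y)\dot Y=P\ge ct^2$ for large $t$.
\end{proof}

\subsection{Concentration}

\begin{theorem}[Concentration]\label{T:RIM}
For $t\ge t_0$ we have $0\le Y-R\le C$ and
\begin{equation}\label{E:DECAY}
 \delta(t,r)+r^{-n/2}G(t,r)\le Ct\,e^{-\lambda(r-R)}
 \qquad\text{for all $r\ge R$}.
\end{equation}
The particles with $\xi\le R/2$ satisfy $X\le R+C$ and $h\asymp t$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{L:COMP} from time $t_0$ on, with $\sigma=Y$, $k=\lambda$ and
$A=C_1t$. By Lemma~\ref{L:LINEAR} we can choose $\lambda$ with
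$\Lambda\lambda\le\dot Y$. For large $C_1$ we have $\lambda A\ge R$, and the
initial inequality follows from \eqref{E:ROUGH}. Together with \eqref{E:DERIV}
this gives
\begin{equation}\label{E:DECAYY}
 \delta+r^{-n/2}G\le Ct\,e^{-\lambda(r-Y)}
\end{equation}
for $r\ge R+2$. For $R\le r\le R+2$ the same bound follows from $\delta\le R$
and \eqref{E:G}.

It remains to show that the edge does not lag behind $Y$. Definition \eqref{E:Y}
says that $\int(X-\max(\xi,Y))\,\d\m=0$. Hence, by \eqref{E:N} and
\eqref{E:DECAYY},
\[
 \int_\Omega(Y-X)_+\,\d\m=\int_Y^\infty N\,\d r\le Ct^{n+1}.
\]
Since $X$ is increasing in $\xi$ and $M(Y/2)\ge ct^{n+1}$, we get
$X(t,Y/2)\ge Y-C$. By \eqref{E:DECAYY} we have $\delta\le Y/4$ at $r=Y+C$, so
$X(t,3Y/4)\le Y+C$.

Consequently $J\le C/t$ at some label in $[Y/2,3Y/4]$. At this label $X/\xi$ is
bounded, and \eqref{E:J} gives $G\ge ct^{1+n/2}$ for large $t$. By monotonicity,
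this lower bound holds for all $\xi\le Y/2$. For these labels, \eqref{E:J}
yields $h\asymp t$ and $J\le C/t$. Thus $X(t,Y/2)-R\le C$, and so $Y-R\le C$.
\end{proof}

\section{The Taylor--Culick law}\label{S:TC}

\subsection{The compressed layer}

For $t\ge t_0$ let $r_1:=R+\lambda^{-1}\log t$ and
$\Omega_t:=\{\xi:X(t,\xi)<r_1\}$. By \eqref{E:DECAY} we have
$\delta(t,r_1)\le C$. We also have
$u\,\d\m\le X^{n/2}(-\partial_\xi G)\,\d\xi$. Integrating by parts and using
\eqref{E:DECAY} again, we obtain
\begin{equation}\label{E:LAYER}
 \begin{gathered}
 \m(\Omega_t)=M(R)+O(t^n\log t),\\
 \int_{\Omega\setminus\Omega_t}u\,\d\m\le Ct^n,\qquad
 \int_\Omega(X-R)\,u\,\d\m\le Ct^{n+1}.
 \end{gathered}
\end{equation}

\begin{lemma}[Compression of the layer]
For $t\ge t_0$,
\begin{equation}\label{E:L}
 \int_\Omega\big|L-\mathbf 1_{\Omega_t}\log t\big|\,\d\m\le Ct^{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
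Outside $\Omega_t$ we have $h\le C$ and $L\le1/J-1=-\partial_r\delta$. So this
region contributes at most
$C\int_{r_1}^\infty r^n(-\partial_r\delta)\,\d r\le Ct^n$. Inside $\Omega_t$ we
use the identity
\begin{equation}\label{E:SPLIT}
 L-\log t=\log\frac ht+n\log\frac X\xi-\log h_0 .
\end{equation}
There $h/t\le Ce^{-\lambda(r-R)}$, by \eqref{E:J} and \eqref{E:DECAY}. Hence
\[
 \int_{\Omega_t}\Big|\log\frac ht\Big|\,\d\m
 =t\int_R^{r_1}\frac ht\Big|\log\frac ht\Big|\,r^n\,\d r
 \le Ct^{n+1}\int_R^{r_1}\Big(\frac ht\Big)^{1/2}\d r\le Ct^{n+1}.
\]
The term $\log h_0$ is bounded. For $n=1$ we have
$\int_\Omega\log(X/\xi)\,\d\m=\int Nr^{-1}\,\d r\le Ct^2$.
\end{proof}

\begin{proposition}[Impulse of the hoop stress]\label{P:HOOP}
If $n=1$ and $t\ge t_0$, then
\[
 P=\int_0^tR\,\d s+\frac12\log t\int_{R_0}^Rh_0\,\d\xi+O(t).
\]
\end{proposition}

\begin{proof}
We evaluate the three terms in the bracket of \eqref{E:MOM}. By \eqref{E:N} and
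\eqref{E:DECAY},
\begin{equation}\label{E:B}
 B=\int_{R_0}^R\frac M{r^2}\,\d r+O(1)
  =\int_{R_0}^Rh_0\,\d\xi-\frac{M(R)}R+O(1).
\end{equation}
In particular $B=O(t)$. By \eqref{E:LAYER} and \eqref{E:L},
\begin{equation}\label{E:LX}
 \int_\Omega\frac LX\,\d\m=\frac{M(R)}R\log t+O(t).
\end{equation}
We claim that
\begin{equation}\label{E:CLAIM}
 \int_0^t\!\!\int_\Omega\frac{Lu}{X^2}\,\d\m\,\d s=B\log t+O(t).
\end{equation}
The interval $[0,t_0]$ contributes $O(1)$, since $L$ is bounded there. For
$s\ge t_0$ we insert \eqref{E:SPLIT}. As $\int uX^{-2}\,\d\m=\dot B$, the term
$\log s$ gives $B\log t+O(t)$, and the term $\log h_0$ gives $O(B)$. The term
$\log(X/\xi)$ gives at most $B$, because
\[
 \int_\xi^X\frac{\log(r/\xi)}{r^2}\,\d r\le\frac1\xi-\frac1X .
\]
For the remaining term, \eqref{E:J} shows that
\[
 \Big|\log\frac hs\Big|\le C+\log_+\frac{s^{3/2}}G+\frac12\log_+\frac Xs .
\]
We use $X\ge cs$ and \eqref{E:G}, and take $G$ as the variable of integration:
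\[
 \int_\Omega\Big|\log\frac hs\Big|\frac u{X^2}\,\d\m
 \le\frac C{s^{3/2}}\int_0^{Cs^{3/2}}\Big(1+\log_+\frac{s^{3/2}}G\Big)\d G\le C .
\]
This proves \eqref{E:CLAIM}. The proposition follows by adding \eqref{E:LX} and
\eqref{E:CLAIM} and using \eqref{E:B}.
\end{proof}

\subsection{The main result and examples}

\begin{theorem}[Taylor--Culick law]\label{T:MAIN}
Let $h_0$ satisfy \eqref{E:DATA}. There are constants $C$ and $t_0$, depending
only on $R_0$ and $h_\pm$, such that the solution of
\eqref{E:SHEET}--\eqref{E:EDGE} has the following properties for $t\ge t_0$.
\begin{enumerate}
\item \emph{Position:} $0\le R_*-R\le C$ if $n=0$, and $|R-R_*|\le C\log^2t$ if
$n=1$.
\item \emph{Energy:} $|K-K_*|\le Ct^{n+1/2}\log t$.
\item \emph{Speed:} $|\dot R-\dot R_*|\le Ct^{-1/4}(\log t)^{1/2}$.
\end{enumerate}
If \eqref{E:MEAN} holds, then $\dot R(t)\to1$, and each of the two terms on the
left of \eqref{E:ENERGY} is asymptotic to half of the right-hand side. If
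moreover $n=1$, then
\begin{equation}\label{E:SHIFT}
 \lim_{t\to\infty}\frac{R(t)-R_*(t)}{\log^2t}=\frac16 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Position.} For $n=0$ we have $Y=R_*$, and Theorem~\ref{T:RIM} applies. Let
$n=1$ and put $Z:=\int_0^tY\,\d s$. By Proposition~\ref{P:HOOP} and
Theorem~\ref{T:RIM},
\[
 M(Y)\dot Y=P=Z+E,\qquad E=\frac12\log Y\int_{R_0}^Yh_0\,\d\xi+O(Y).
\]
For $t\ge t_0$ we take $y=Y(t)$ as the independent variable. Then
\begin{equation}\label{E:ODE}
 \frac{\d}{\d y}(Z^2-Q^2)=-\frac{2yME}P,\qquad
 \frac{\d}{\d y}(T_*-t)=\frac{M(P-Q)}{PQ}.
\end{equation}
The functions $M,P,Q,Z$ are all of order $y^2$, while $E=O(y\log y)$. The first
equation gives $Z-Q=O(y\log y)$, and hence $P-Q=O(y\log y)$. The second then
gives $T_*(Y)-t=O(\log^2t)$. This proves (1), since $T_*'\asymp1$ and
$Y-R=O(1)$. In both geometries we also have
\begin{equation}\label{E:PQ}
 P=Q(R_*)+O(t^n\log^2t).
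\end{equation}

Under \eqref{E:MEAN}, the functions $M,P,Q,Z$ are all asymptotic to $y^2/2$, and
$E\sim\frac12y\log y$. Now \eqref{E:ODE} yields in turn
\[
 Z-Q\sim-\tfrac13y\log y,\qquad P-Q\sim\tfrac16y\log y,\qquad
 \frac{\d}{\d y}(T_*-t)\sim\frac{\log y}{3y}.
\]
Thus $T_*(Y)-t\sim\frac16\log^2t$. Since $T_*'\to1$, this is \eqref{E:SHIFT}.

\smallskip
\emph{Energy.} By \eqref{E:LAYER} and \eqref{E:L}, the virial identity
\eqref{E:VIR} becomes
\[
 \int_0^t\big(2K+R^{n+1}\big)\,\d s=RP+O(t^{n+1}\log t).
\]
We subtract \eqref{E:VIRSTAR} and use (1) and \eqref{E:PQ}. The difference
$e:=K-K_*$ then satisfies
\[
 \int_0^te\,\d s=O(t^{n+1}\log^2t).
\]
On the other hand, \eqref{E:ENERGY}, \eqref{E:VIRSTAR} and (1) give the
one-sided bound
\[
 e(t_2)-e(t_1)\le Ct^n(t_2-t_1+\log^2t)\qquad
 \text{for $t/2\le t_1\le t_2\le2t$}.
\]
Comparing $e(t)$ with its averages over $[t-\theta,t]$ and $[t,t+\theta]$, where
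$\theta=\sqrt t\log t$, we obtain (2).

\smallskip
\emph{Speed.} Expand the square and use (1), (2), \eqref{E:LAYER} and
\eqref{E:PQ}. The leading terms cancel, because
$2K_*=Q(R_*)\dot R_*=M(R_*)\dot R_*^2$. We get
\begin{equation}\label{E:L2}
 \int_{\Omega_t}(u-\dot R_*)^2\,\d\m
 \le2K-2\dot R_*\int_{\Omega_t}u\,\d\m+\dot R_*^2\,\m(\Omega_t)
 \le Ct^{n+1/2}\log t .
\end{equation}
To pass to the value at the edge, we write \eqref{E:LAG} in the mass coordinate
$m=M(\xi)$:
\[
 \dot u=\partial_m\Big(X^{2n}h^2\partial_mu+\frac n2hu+R^n\Big)
  -\frac n2h\,\partial_mu-\frac{nu}{X^2}.
\]
The expression in parentheses vanishes at $m=0$.

Fix a large time $\tau$, and set $m=\tau^{n+1}y$ and $v:=u-\dot R_*(\tau)$.
Choose $y_0>0$, independent of $\tau$, so small that $y\le y_0$ implies
$\xi\le R(t)/2$ for $\tau-1\le t\le\tau$. By Theorem~\ref{T:RIM} these particles
lie in $\Omega_t$ and satisfy $X\asymp h\asymp\tau$. Hence $v$ solves an
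equation as in Lemma~\ref{L:LOCAL}, with
\[
 a=X^{2n}h^2\tau^{-2n-2}\asymp1,\qquad b_1,b_2,b_3,f_0,f_1=O(1/\tau).
\]
By \eqref{E:L2} and $\ddot R_*=O(1/t)$, the square of the $L^2$ norm of $v$ is
at most $C\tau^{-1/2}\log\tau$. Lemma~\ref{L:LOCAL} now gives (3).

Finally, under \eqref{E:MEAN} we have $\dot R_*\to1$ and
$K_*\sim t^{n+1}/(2n+2)$. The remaining assertions follow from (1)--(3) and
\eqref{E:ENERGY}.
\end{proof}

\begin{example}[Flat sheets]
If $h_0\equiv1$, then $Q=M$ and $R_*=R_0+t$. In physical units, the speed of a
circular edge tends to $V$, and the radius of the hole is
\[
 R(t)=Vt+\Big(\frac{2\mu}{3\rho V}+o(1)\Big)\log^2\frac{Vt}\ell .
\]
\end{example}

\begin{example}[Corrugated sheets]
Condition \eqref{E:MEAN} holds for periodic $h_0$ with mean one. It also holds
almost surely for a stationary ergodic $h_0$ with mean one that satisfies
\eqref{E:DATA}. In these cases the instantaneous speed converges, although the
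local value $h_0(R)^{-1/2}$ of the Taylor--Culick speed keeps oscillating.
\end{example}

\begin{example}[Vanishing viscosity]
For a straight edge we may translate $R_0$ to $1$. The bound
$0\le R_*-R\le C$ then holds for all $t\ge0$, with $C$ depending only on
$h_\pm$. In physical units it reads $0\le R_*-R\le C\ell$. So within the model
\eqref{E:SHEET}--\eqref{E:EDGE}, the edge converges to the sticky rim at the
rate $O(\mu)$ as $\mu\to0$, uniformly in time.
\end{example}

\end{document}
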